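\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=23.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cML}{{\mathcal{ML}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\St}{\tilde{\Sigma}}
\newcommand{\Kt}{\tilde{K}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Earthquakes on singular surfaces]{A short proof of the Earthquake Theorem for singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante and Schlenker proved that two hyperbolic metrics on a closed surface with the same cone angles, all less than $\pi$, differ by a unique right earthquake. Their proof goes through the convex cores of anti-de Sitter manifolds with particles. We give a proof which stays on the surface. Its main step uses the signs of the entries of $2\times 2$ matrices to show that the holonomy of an earthquake determines its lamination.
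\end{abstract}
\maketitle

\section{Introduction and results}

\subsection*{Earthquakes.}

A weighted multicurve $\alpha$ on an oriented hyperbolic surface $(\Sigma,h)$ is a finite family of disjoint simple closed geodesics with positive weights. Cut along each geodesic and slide the two sides by its weight, so that each side sees the other move to the right. The resulting metric $E^r_\alpha(h)$ is the \emph{right earthquake} of $h$ along $\alpha$. Thurston extended this operation to measured laminations and showed that exactly one right earthquake leads from a given hyperbolic metric on a closed surface to any other. Proofs can be found in Kerckhoff \cite{Ke}, in Thurston \cite{Th} and, by way of anti-de Sitter (AdS) geometry, in Mess \cite{Me} and Diaf--Seppi \cite{DS}.

\subsection*{Cone singularities.}

Let $\Sigma$ be a closed connected oriented surface of genus $g$ with marked points $x_1,\dots,x_n$, let $\Sigma_0$ be their complement, and fix $\theta\in(0,\pi)^n$. We write $\cT=\cT_{\Sigma,n,\theta}$ for the space of hyperbolic metrics with cone angle $\theta_j$ at $x_j$, up to isotopies fixing the marked points. We write $\cML=\cML_{\Sigma,n}$ for the space of compactly supported measured laminations on $\Sigma_0$. Our subject is the Earthquake Theorem of Bonsante and Schlenker \cite[Theorem 1.2]{BS}.

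\begin{theorem}\label{tm:main}
For every $h\in\cT$, the map $\alpha\mapsto E^r_\alpha(h)$ extends by continuity from weighted multicurves to a homeomorphism $\cML\to\cT$. In particular, any $h'\in\cT$ equals $E^r_\lambda(h)$ for exactly one $\lambda\in\cML$.
\end{theorem}

This continuous extension is the definition of $E^r_\lambda(h)$ in \cite{BS}, and its existence is part of what we prove. Reversing the orientation gives the theorem for left earthquakes.

\subsection*{The proof through AdS geometry.}

The holonomy of a cone metric is usually not discrete, and its developing map is not injective. So arguments which identify the universal cover with $\HH$ do not apply as they stand. Bonsante and Schlenker pass instead to three-dimensional AdS manifolds with particles. They construct maximal extensions and convex cores, show that the boundary of the core is a pleated surface which determines the manifold, and study the deformations of these manifolds. This shows that the earthquake map is a local homeomorphism, and a length estimate shows that it is proper. I know of no other proof for general cone angles less than $\pi$.

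\subsection*{Outline of the proof.}

We use no Lorentzian geometry and no result of \cite{BS}. The facts we quote, on closed geodesics and on the topology of $\cT$ and $\cML$, are listed in Section \ref{sec:back}. Fix $h\in\cT$.
\begin{enumerate}
\item An explicit series gives a representation $\rho_\lambda:\pi_1(\Sigma_0)\to PSL(2,\R)$, continuous in $\lambda\in\cML$, which is the holonomy of the earthquake when $\lambda$ is a weighted multicurve (Section \ref{sec:hol}).
\item The length of a curve $\gamma$ under $\rho_\lambda$ differs from the intersection number $i(\lambda,\gamma)$ by an amount bounded independently of $\lambda$ (Section \ref{sec:comp}).
\item The representation determines the lamination (Section \ref{sec:rig}).
\end{enumerate}
Invariance of domain then gives the theorem. The third point is the one which replaces AdS geometry.

\begin{prop}\label{pr:rigid}
Let $\lambda,\mu\in\cML$. If $\rho_\lambda$ and $\rho_\mu$ are conjugate in $PSL(2,\R)$, then $\lambda=\mu$.
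\end{prop}

Seen from a point where $\lambda$ crosses $\mu$, the conjugating isometry would have to turn both clockwise and counterclockwise. So there is no such point. It follows that $\rho_{k\lambda}$ is conjugate to $\rho_{k\mu}$ for all integers $k\geq 1$, and point (2) gives $\lambda=\mu$ as $k\to\infty$.

\subsection*{Relation to earlier arguments.}

The plan of proving injectivity and properness and then using invariance of domain is that of Kerckhoff \cite[Appendix]{Ke}. The last section of \cite{BS} suggests that his approach might extend to cone surfaces, without carrying this out. That an earthquake pushes the endpoints of a geodesic in a definite direction is a basic idea of \cite{Ke,Th}, and it is classical that earthquakes along non-crossing laminations commute. The cocycle of Section \ref{sec:hol} is that of Epstein and Marden \cite{EM}, also used in \cite{BS}; we write it as the Peano--Baker series familiar from linear differential equations. The lower bound in Lemma \ref{lm:length} is \cite[Lemma 7.1]{BS}, and we reprove it by their method. The contribution of this note is the proof of Proposition \ref{pr:rigid}, which develops only one leaf at a time and so is not affected by the cone points.

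\section{Background material}\label{sec:back}

We may suppose that $\cT$ is non-empty. For the sphere with three marked points, $\cT$ and $\cML$ are then single points, so we assume that $N:=3g-3+n>0$. Let $\St$ be the universal cover of $\Sigma_0$ and $\Gamma$ its deck group. A \emph{curve} is an isotopy class of simple closed curves in $\Sigma_0$ which is neither trivial nor peripheral.

\subsection*{Closed geodesics on cone surfaces.}

We use four standard properties of metrics with cone angles less than $\pi$. For the first three see \cite[Proposition 2.2, Theorem 3.1, Corollary 3.3]{DP}, and also \cite{TWZ}. The fourth follows as for smooth surfaces, since a pair of pants is determined by its boundary lengths and cone angles; see \cite[\S 2]{DP} and \cite[\S 3]{Pa}.
\begin{itemize}
\item[(T1)] For $h\in\cT$, each curve $\gamma$ is represented by a unique simple closed geodesic, and disjoint curves have disjoint representatives. Its length $\ell_\gamma(h)$ is the translation length of its holonomy.
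\item[(T2)] There is $\epsilon>0$, depending only on $\theta$, such that the balls of radius $2\epsilon$ about the cone points are disjoint embedded cones and meet no simple closed geodesic.
\item[(T3)] If $i(\gamma,\delta)>0$, then $\sinh(\ell_\gamma/2)\sinh(\ell_\delta/2)$ is bounded below on $\cT$ by a positive constant.
\item[(T4)] The Fenchel--Nielsen lengths and twists of a pants decomposition $\gamma_1,\dots,\gamma_N$ give a homeomorphism $\cT\to\R_{>0}^N\times\R^N$. The right earthquake along $\sum t_j\gamma_j$ adds $(t_j)$ to the twists. The holonomy representation can be chosen to depend continuously on these coordinates.
\end{itemize}

\subsection*{Measured laminations.}

Give $\Sigma_0$ an auxiliary complete hyperbolic metric of finite area. An element of $\cML$ is a $\Gamma$-invariant Radon measure on the space of geodesics of $\St$, whose support consists of pairwise disjoint geodesics projecting into a compact subset of $\Sigma_0$. These geodesics are its \emph{leaves}, and its atoms are lifts of simple closed geodesics. The topology is the weak-$*$ topology. The following results of Thurston do not involve cone metrics; see \cite{FLP,PH,Bo}.
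\begin{itemize}
\item[(L1)] $\cML$ is homeomorphic to $\R^{2N}$, and weighted multicurves are dense in it.
\item[(L2)] The functions $i(\cdot,\gamma)$, for $\gamma$ a curve, are continuous and homogeneous, and they separate the points of $\cML$. A subset on which each of them is bounded is relatively compact.
\end{itemize}

To realize laminations on a cone surface, we replace the cone points by cusps. Given $h\in\cT$, let $K$ be the complement of the open balls of radius $\epsilon$ about the cone points, and let $\Kt\subset\St$ be its preimage.

\begin{lemma}\label{lm:real}
There is a complete metric $\hat h$ of pinched negative curvature on $\Sigma_0$, equal to $h$ near $K$, with the following property. Every $\lambda\in\cML$ is realized, continuously in $\lambda$, by a measure on the space of $\hat h$-geodesics, and its leaves lie in $\Kt$.
\end{lemma}

\begin{proof}
Near a cone point, $h=dr^2+\sinh^2(r)\,d\phi^2$ with $0<r<2\epsilon$. Replace this by $dr^2+f(r)^2d\phi^2$ with $-\infty<r<2\epsilon$, where $f$ is smooth, $f>0$, $f''>0$, $f=\sinh$ for $r\geq\epsilon/2$, and $f$ is a multiple of $e^r$ near $-\infty$. The new metric $\hat h$ has curvature $-f''/f$ there. Its ends are hyperbolic cusps, so it is bi-Lipschitz to the auxiliary metric after an isotopy. By the Morse lemma, matching endpoints at infinity gives an equivariant homeomorphism between the two spaces of geodesics, and it preserves crossing.

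By (T2), the simple closed geodesics of $h$ lie in $K$, so they are also those of $\hat h$. By (L1), every leaf of any $\lambda\in\cML$ is a limit of their lifts, so it lies in $\Kt$.
\end{proof}

From now on geodesics, segments $[x,y]$ and the distance $d$ in $\St$ refer to $\hat h$. Thus geodesics minimize length, and two distinct geodesics meet at most once. A geodesic contained in $\Kt$ is also a geodesic of $h$.

\section{The holonomy of an earthquake}\label{sec:hol}

Fix $h\in\cT$, an orientation-preserving developing map $\dev:\St\to\HH$ of $h$, and its holonomy $\rho$. We use the upper half-plane model. An oriented geodesic $l\subset\Kt$ develops onto a line of $\HH$. Let $A(l)\in\mathfrak{sl}(2,\R)$ generate the unit speed translation along that line. Reversing $l$ changes the sign of $A(l)$.

\subsection*{The cocycle.}

It is convenient to drop $\Gamma$-invariance. By a \emph{lamination} we mean any Radon measure supported on pairwise disjoint geodesics contained in $\Kt$. It is \emph{finite} if it has finitely many leaves.

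Let $\lambda$ be a lamination and $x,y\in\St$. Let $\lambda_{xy}$ be the restriction of $\lambda$ to the leaves meeting $[x,y]$ transversally, where a leaf through $x$ or $y$ is given half its mass, and let $\lambda_{xx}=0$. Orient these leaves towards the right of $[x,y]$. Define
\begin{equation}\label{eq:series}
\beta_\lambda(x,y)=I+\sum_{k\geq1}\frac1{k!}\int P(l_1,\dots,l_k)\,d\lambda_{xy}(l_1)\cdots d\lambda_{xy}(l_k),
\end{equation}
where $P(l_1,\dots,l_k)$ is the product of the $A(l_j)$, taken in the order in which the leaves meet $[x,y]$. If $\lambda_{xy}$ consists of leaves $l_1,\dots,l_m$, in this order, with masses $w_1,\dots,w_m$, then expanding the exponentials shows that
\begin{equation}\label{eq:product}
\beta_\lambda(x,y)=e^{w_1A(l_1)}\cdots e^{w_mA(l_m)}.
\end{equation}

\begin{lemma}\label{lm:cont}
The series \eqref{eq:series} converges. For fixed $x,y$, its sum is continuous under weak convergence of $\lambda_{xy}$. For fixed $\lambda$, it is bounded when $x,y$ stay in a compact set.
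\end{lemma}

\begin{proof}
The geodesics of $\Kt$ meeting a closed ball form a compact set, on which $\|A\|\leq C$ for some $C$. So the $k$-th term has norm at most $(Cw)^k/k!$, where $w$ is the mass of $\lambda_{xy}$. The $k$-th integral is taken over the closed set of $k$-tuples of geodesics transverse to $[x,y]$ which are pairwise equal or disjoint. On this set $P$ is continuous, because two factors can change order only where they are equal. Hence each term is continuous in $\lambda_{xy}$, and so is the sum.
\end{proof}

This lets us check identities on finite laminations. Given finitely many points, sort the leaves of $\lambda$ into finitely many classes, according to which of the points they contain and which of the segments between the points they cross. Approximating $\lambda$ on each class gives finite laminations $\lambda^k$, made of leaves of $\lambda$, with $\lambda^k_{xy}\to\lambda_{xy}$ for all pairs of the given points. We refer to this as \emph{approximation}. For instance, $\beta_\lambda$ has values in $SL(2,\R)$ and
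\[
\beta_\lambda(x,y)\,\beta_\lambda(y,z)=\beta_\lambda(x,z)
\]
for all $x,y,z$. Indeed this holds for \eqref{eq:product}, where crossing a leaf and crossing it back contribute inverse factors.

\begin{lemma}\label{lm:pos}
Let $c$ be a geodesic in $\Kt$ with $\dev c(t)=ie^t$, and let $x=c(s)$, $y=c(t)$ with $s<t$. If $\lambda_{xy}\neq0$, then all four entries of $\beta_\lambda(x,y)$ are positive.
\end{lemma}

\begin{proof}
A leaf $l$ crossing $c$ from left to right develops onto a line from some $u<0$ to some $v>0$. Thus
\[
A(l)=\frac1{v-u}\begin{pmatrix}(u+v)/2&-uv\\ 1&-(u+v)/2\end{pmatrix},
\]
and $A(l)+I$ has positive entries. Replacing $A$ by $A+I$ in \eqref{eq:series} multiplies the sum by $e^w$, where $w$ is the mass of $\lambda_{xy}$: this is clear for \eqref{eq:product}, and follows in general by approximation. In the new series every term with $k\geq1$ has positive entries.
\end{proof}

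\subsection*{The representation.}

Choose $x_0\in\St$ on no lift of a simple closed geodesic. For $\lambda\in\cML$ and $\gamma\in\Gamma$ we have $\beta_\lambda(\gamma x,\gamma y)=\rho(\gamma)\beta_\lambda(x,y)\rho(\gamma)^{-1}$. Therefore
\[
\rho_\lambda(\gamma):=\beta_\lambda(x_0,\gamma x_0)\,\rho(\gamma)
\]
defines a representation $\rho_\lambda:\Gamma\to PSL(2,\R)$.

\begin{lemma}\label{lm:rho}
The representation $\rho_\lambda$ depends continuously on $\lambda\in\cML$. For a weighted multicurve $\alpha$, $\rho_\alpha$ is the holonomy of $E^r_\alpha(h)$.
\end{lemma}

\begin{proof}
The geodesics meeting $[x_0,\gamma x_0]$ form a compact set, whose boundary consists of geodesics through an endpoint. At most two of those are leaves of $\lambda$, and neither is an atom. So the restriction of $\lambda$ to this set is continuous in $\lambda$, and Lemma \ref{lm:cont} applies. By \eqref{eq:product}, the map $x\mapsto\beta_\alpha(x_0,x)\dev(x)$ on the complement of the leaves of $\alpha$ develops the reglued surface, and it is $\rho_\alpha$-equivariant.
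\end{proof}

\section{Lengths and compactness}\label{sec:comp}

\subsection*{A length estimate.}

For a curve $\gamma$, let $L_\gamma(\lambda)$ be the translation length of $\rho_\lambda(\gamma)$. It is a continuous function of the trace, hence of $\lambda$.

\begin{lemma}\label{lm:length}
For every $\lambda\in\cML$ and every curve $\gamma$, $\ |L_\gamma(\lambda)-i(\lambda,\gamma)|\leq\ell_\gamma(h)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\lambda$ is a weighted multicurve, so that $L_\gamma(\lambda)=\ell_\gamma(h')$ with $h'=E^r_\lambda(h)$. The earthquake breaks the $h$-geodesic $\gamma$ into arcs, which can be reconnected by segments of $\lambda$ of total length $i(\lambda,\gamma)$. This gives the upper bound on $\ell_\gamma(h')$.

For the lower bound, assume $i(\lambda,\gamma)>0$. A lift $c$ of the $h$-geodesic $\gamma$ crosses successive leaves $l_j$, $j\in\mathbb Z$, of weights $w_j$, at points $p_j$. Parametrize $l_j$ by arclength towards the right of $c$, with $l_j(0)=p_j$. The corresponding lift of the $h'$-geodesic has the same endpoints at infinity, so it crosses the same leaves, once each. Undoing the earthquake breaks it into arcs $c_j\subset\Kt$. The arc $c_j$ runs from $l_j(s_j)$ to $l_{j+1}(t_{j+1})$ in the strip between these leaves, the sequences $s_j,t_j$ are periodic, and $t_j-s_j=w_j$. We claim that
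\[
|t_{j+1}-s_j|\leq \operatorname{length}(c_j)+d(p_j,p_{j+1}).
\]
If $s_jt_{j+1}\geq0$, this is the triangle inequality. Otherwise $c_j$ meets $[p_j,p_{j+1}]$ at a point $z$, and we add the bounds on $|s_j|$ and $|t_{j+1}|$ given by the paths through $z$. Summing over a period gives $i(\lambda,\gamma)\leq\ell_\gamma(h')+\ell_\gamma(h)$.
\end{proof}

\subsection*{Compact sets of metrics.}

\begin{lemma}\label{lm:compact}
A subset of $\cT$ on which each $\ell_\gamma$ is bounded is relatively compact.
\end{lemma}

\begin{proof}
Take a pants decomposition $(\gamma_j)$ and curves $\delta_j$ such that $\delta_j$ crosses $\gamma_j$ and no other $\gamma_k$. For $h_1$ in the subset, let $t_j$ be its twists, and let $h_0$ have the same length coordinates and zero twists. By (T3) the $\ell_{\gamma_j}$ are also bounded away from zero, so $h_0$ stays in a compact set. Twisting along $\gamma_k$ does not change $\ell_{\delta_j}$ when $k\neq j$. Hence Lemma \ref{lm:length}, applied to the earthquake along $|t_j|\gamma_j$, gives $|t_j|\leq\ell_{\delta_j}(h_0)+\ell_{\delta_j}(h_1)$, which is bounded.
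\end{proof}

\section{Rigidity}\label{sec:rig}

In this section we prove Proposition \ref{pr:rigid}. Suppose that $\rho_\lambda=G_0\rho_\mu G_0^{-1}$. We transport the conjugating element to each point $x\in\St$ by setting
\[
G(x)=\beta_\lambda(x,x_0)\,G_0\,\beta_\mu(x_0,x)\in PSL(2,\R).
\]
The cocycle relation and the identity $\beta_\lambda(x_0,\gamma x)=\rho_\lambda(\gamma)\beta_\lambda(x_0,x)\rho(\gamma)^{-1}$, with its analog for $\mu$, give
\begin{align}
G(x)\,\beta_\mu(x,y)&=\beta_\lambda(x,y)\,G(y),\label{eq:transport}\\
G(\gamma x)&=\rho(\gamma)\,G(x)\,\rho(\gamma)^{-1}.\label{eq:equiv}
\end{align}
Conversely, these two equations at $x=x_0$, $y=\gamma x_0$ say that $G(x_0)$ conjugates $\rho_\mu$ to $\rho_\lambda$.

The distance by which $G(x)$ moves $\dev(x)$ is $\Gamma$-invariant by \eqref{eq:equiv}, and bounded on compact sets by Lemma \ref{lm:cont}. Since $K$ is compact, \emph{this distance is bounded on $\Kt$}.

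Exchanging $\lambda$ and $\mu$ replaces $G(x)$ by $G(x)^{-1}$. We are also free to compose $\dev$ with an element of $PSL(2,\R)$, which conjugates $\rho$, $\beta$ and $G$ by that element.

\subsection*{The endpoints of a leaf.}

\begin{lemma}\label{lm:ends}
Let $c$ be a leaf of $\lambda$ and $x=c(0)$, and normalize $\dev$ so that $\dev c(t)=ie^t$. Then $M=G(x)^{-1}$ satisfies
\[
M(\infty)\in(0,\infty],\qquad M(0)\in(-\infty,0].
\]
It fixes both $0$ and $\infty$ if and only if $c$ crosses no leaf of $\mu$.
\end{lemma}

\begin{proof}
Since $\beta_\lambda(x,c(t))=I$, equation \eqref{eq:transport} gives
\[
z_t:=\beta_\mu(x,c(t))\cdot ie^t=M\,G(c(t))\cdot ie^t.
\]
The point $G(c(t))\cdot ie^t$ stays at bounded distance from $ie^t$, so $z_t\to M(\infty)$ as $t\to+\infty$.

If $\mu_{xc(t)}=0$ for all $t>0$, then $z_t=ie^t$ and $M(\infty)=\infty$. Otherwise, by Lemma \ref{lm:pos}, $B=\beta_\mu(x,c(s))$ has positive entries for some $s>0$. For $t>s$ the matrix $\beta_\mu(c(s),c(t))$ has non-negative entries, so it maps $H=\{\operatorname{Re}z\geq0\}$ into itself. Hence $z_t\in B(H)$, and $M(\infty)\in B([0,\infty])\subset(0,\infty)$.

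Reversing $c$ and conjugating by $z\mapsto-1/z$ gives the corresponding alternative for $M(0)$. Finally, crossing is an open condition, so $c$ crosses a leaf of $\mu$ exactly when $\mu_{xc(t)}\neq0$ for some $t\in\R$.
\end{proof}

\subsection*{The two laminations do not cross.}

\begin{lemma}\label{lm:nocross}
No leaf of $\lambda$ crosses a leaf of $\mu$. If $l$ is a leaf of $\lambda$ or of $\mu$ and $z\in l$, then $G(z)$ commutes with $A(l)$.
\end{lemma}

\begin{proof}
For $M=\pm\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)\in PSL(2,\R)$, put
\[
\omega(M)=(p+s)(r-q)=\tr(M)\tr(MJ),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The sign of $\omega$ records the direction in which $M$ turns, as seen from $i$. We have $\omega(M^{-1})=-\omega(M)$. Also $\omega$ is invariant under conjugation by rotations about $i$, since they commute with $J$.

Suppose that a leaf $c$ of $\lambda$ crosses a leaf of $\mu$ at $x$, and take $\dev(x)=i$. After a rotation about $i$, Lemma \ref{lm:ends} applies to $c$. It says that the entries of $M=G(x)^{-1}$ satisfy
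\[
p,s\neq0,\qquad pr\geq0\geq qs,\qquad (q,r)\neq(0,0).
\]
Then $(ps)(qr)\leq0$ and $ps-qr=1$, so $ps>0$. Choosing $p,s>0$ we get $r\geq0\geq q$, and therefore $\omega(G(x)^{-1})>0$. The same argument for the leaf of $\mu$ through $x$ gives $\omega(G(x))>0$, a contradiction.

Lemma \ref{lm:ends}, for $\lambda$ or for $\mu$, now shows that $G(z)$ fixes both endpoints of $\dev(l)$. So it commutes with $A(l)$.
\end{proof}

\subsection*{Proof of Proposition \ref{pr:rigid}.}

By Lemma \ref{lm:nocross}, $\lambda+\mu$ is a lamination. Let $\nu$ be any lamination made of leaves of $\lambda+\mu$. We claim that \eqref{eq:transport} still holds, with the same $G$, when $\lambda,\mu$ are replaced by $\lambda+\nu,\mu+\nu$.

By approximation we may assume that $\nu_{xy}$ consists of leaves $l_1,\dots,l_m$, with masses $w_j$, meeting $[x,y]$ at successive points $z_j$. Then
\[
\beta_{\mu+\nu}(x,y)=\beta_\mu(x,z_1)\,e^{w_1A(l_1)}\,\beta_\mu(z_1,z_2)\cdots e^{w_mA(l_m)}\,\beta_\mu(z_m,y),
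\]
by \eqref{eq:product} and approximation of $\mu$, and the same formula holds for $\lambda$. Multiply on the left by $G(x)$ and move $G$ to the right. It passes each $\beta_\mu$ by \eqref{eq:transport}, changing it into $\beta_\lambda$, and it passes each exponential because $G(z_j)$ commutes with $A(l_j)$. The result is $\beta_{\lambda+\nu}(x,y)G(y)$, as claimed.

Equation \eqref{eq:equiv} does not involve the laminations. So $\rho_{\lambda+\nu}$ is conjugate to $\rho_{\mu+\nu}$ whenever $\nu=a\lambda+b\mu$ with $a,b\geq0$. For each integer $k\geq1$, the representations
\[
\rho_{k\lambda},\quad\rho_{(k-1)\lambda+\mu},\quad\dots,\quad\rho_{\lambda+(k-1)\mu},\quad\rho_{k\mu}
\]
are therefore all conjugate. Thus $L_\gamma(k\lambda)=L_\gamma(k\mu)$ for every curve $\gamma$, and Lemma \ref{lm:length} gives
\[
k\,|i(\lambda,\gamma)-i(\mu,\gamma)|\leq2\ell_\gamma(h).
\]
Letting $k\to\infty$ and using (L2), we obtain $\lambda=\mu$. \qed

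\section{Proof of the main result}

\subsection*{From representations to metrics.}

The next lemma is well known, and here it follows at once from Proposition \ref{pr:rigid}.

\begin{lemma}\label{lm:holinj}
Two elements of $\cT$ with conjugate holonomies are equal.
\end{lemma}

\begin{proof}
They have the same length coordinates in (T4). Let $h_0$ have these lengths, and smaller twists than both. The two metrics are then $E^r_\alpha(h_0)$ and $E^r_{\alpha'}(h_0)$ for weighted multicurves $\alpha,\alpha'$. Proposition \ref{pr:rigid}, with $h_0$ in place of $h$, gives $\alpha=\alpha'$.
\end{proof}

\begin{lemma}\label{lm:extend}
For each $\lambda\in\cML$ there is a unique element of $\cT$ with holonomy conjugate to $\rho_\lambda$, and it depends continuously on $\lambda$.
\end{lemma}

\begin{proof}
Let $\lambda_k\to\lambda$, and suppose that $h_k\in\cT$ has holonomy conjugate to $\rho_{\lambda_k}$. The lengths $\ell_\gamma(h_k)=L_\gamma(\lambda_k)$ converge, so $(h_k)$ is relatively compact by Lemma \ref{lm:compact}. Let $h'$, with holonomy $\rho'$, be the limit of a subsequence. Along it, $u_k\rho_{\lambda_k}u_k^{-1}\to\rho'$ for some $u_k\in PSL(2,\R)$.

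For each $\gamma\in\Gamma$, the isometry $u_k\rho_{\lambda_k}(\gamma)u_k^{-1}$ moves $u_k(i)$ by a bounded distance. So $\rho'(\Gamma)$ would fix any accumulation point of $u_k(i)$ in $\partial\HH$. But it fixes no point of $\partial\HH$, since it contains a non-trivial rotation if $n>0$ and is cocompact if $n=0$. Hence $(u_k)$ is bounded, and $\rho'$ is conjugate to $\rho_\lambda$. By Lemma \ref{lm:holinj} this determines $h'$, so the whole sequence $(h_k)$ converges to $h'$.

Taking the $\lambda_k$ to be weighted multicurves proves existence. Taking them to be arbitrary then proves continuity.
\end{proof}

\subsection*{Proof of Theorem \ref{tm:main}.}

By Lemmas \ref{lm:rho} and \ref{lm:extend}, the earthquake map extends to a continuous map $\lambda\mapsto E^r_\lambda(h)$ from $\cML$ to $\cT$, and $E^r_\lambda(h)$ has holonomy $\rho_\lambda$. This map is injective by Proposition \ref{pr:rigid}. Both spaces are homeomorphic to $\R^{2N}$, so it is open by invariance of domain.

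If $E^r_{\lambda_k}(h)$ converges, then each $i(\lambda_k,\gamma)$ is bounded by Lemma \ref{lm:length}, and $(\lambda_k)$ has a convergent subsequence by (L2). So the image is also closed. Since $\cT$ is connected, the map is onto, and it is a homeomorphism. \qed

\section{Concluding remarks}

\subsection*{The role of the cone angles.}

The condition $\theta_j<\pi$ enters through (T1)--(T4). The argument of Section \ref{sec:rig} needs only the length estimate and the fact that leaves stay over a compact set on which the metric is hyperbolic. It never asks whether distinct leaves have disjoint images in $\HH$. The case $n=0$ is included, and gives Thurston's theorem for closed surfaces.

\subsection*{AdS manifolds with particles.}

Bonsante and Schlenker also give an AdS counterpart of Theorem \ref{tm:main}: convex globally hyperbolic maximal AdS manifolds with particles of angles $\theta$ are parametrized by their left and right metrics \cite[Theorem 1.4]{BS}. They show in \cite[\S 5]{BS} that the two statements are equivalent, by means of the convex core. That equivalence is neither used nor reproved here. Combined with it, the proof above gives the AdS statement without the deformation theory of \cite[\S 6]{BS}.

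\begin{thebibliography}{99}

\bibitem{Bo} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BS} F. Bonsante and J.-M. Schlenker, \emph{AdS manifolds with particles and earthquakes on singular surfaces}, Geom. Funct. Anal. \textbf{19} (2009), 41--82. Numbering as in arXiv:math/0609116, version of June 2007.

\bibitem{DS} F. Diaf and A. Seppi, \emph{The Anti-de Sitter proof of Thurston's earthquake theorem}, arXiv:2306.03631.

\bibitem{DP} E. B. Dryden and H. Parlier, \emph{Collars and partitions of hyperbolic cone-surfaces}, Geom. Dedicata \textbf{127} (2007), 139--149. Numbering as in arXiv:math/0405129.

\bibitem{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987, 113--253.

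\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67}, 1979.

\bibitem{Ke} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem{Me} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem{Pa} H. Pan, \emph{On finite marked length spectral rigidity of hyperbolic cone surfaces and the Thurston metric}, Geom. Dedicata \textbf{191} (2017), 53--83; arXiv:1703.01779.

\bibitem{PH} R. C. Penner and J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies \textbf{125}, Princeton Univ. Press, 1992.

\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. \textbf{72} (2006), 73--112.

\bibitem{Th} W. P. Thurston, \emph{Earthquakes in two-dimensional hyperbolic geometry}, London Math. Soc. Lecture Note Ser. \textbf{112}, Cambridge Univ. Press, 1986, 91--112.

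\end{thebibliography}

\end{document}
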